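\documentclass[pdflatex,sn-mathphys-num]{sn-jnl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Order-optimal entanglement distribution from multiple ground nodes to a single satellite receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A satellite receiver resolves a limited number of time slots, whereas the ground network feeding it can fill each slot with hundreds of wavelength channels. In present designs the key per slot is a small fraction of $t\eta$, where $t$ and $\eta$ are the transmittances of the ground link and of the up-link. We determine, up to constant factors, how much key such a network can deliver. We prove that a photon-counting polarization receiver yields at most $2.89\,\eta/(1-\eta)$ bits per slot, for any source, any number of channels and any post-processing. If the central hub acts without feedback from the users, the bound acquires a further factor of order $t$. We then propose an untrusted hub built from down-conversion sources, a lossy fibre delay, linear-optical Bell measurements and on/off gates. When the users trigger the gates and the basis choice is biased, its key rate approaches $\eta$ bits per slot for every $t$ as the number of channels grows. The ground loss thus drops out of the key rate, which no feedback-free design can achieve, and at high loss the rate is within a factor of $2.89$ of the upper bound.}

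\maketitle

\section{Introduction}
Global quantum communication will require metropolitan fibre networks to be joined to satellite links \cite{Wehner,Liao}. On the ground, wavelength multiplexing lets one entangled photon source serve many users \cite{Wengerowsky,Pseiner}. A satellite, however, carries only a few detectors and cannot afford one analyzer per wavelength. Vinet, Tannous and Jennewein \cite{VTJ} addressed this with a frequency-to-time mapping that gives each wavelength channel its own time slot at a single detector module. Their key rate grows linearly with the number of channels until the slots shrink to the detector jitter, at about 95 channels for an 80~MHz pump. The architecture has since been demonstrated \cite{Demo}, and finite-key yields of entangled up-links have been studied \cite{Jaeken}.

Two limitations remain once every slot is in use. First, multi-pair emission forces the source to be dim, so most slots are empty. Heralded sources based on entanglement swapping \cite{Dhara,Chahine,Ghormish} and zero-added-loss multiplexing \cite{ZALM,Islands,Tsujimoto} aim to remove this limitation. Second, a slot is wasted whenever the user's photon is lost. Even a perfect source of one Bell pair per slot therefore gives only $t\eta$ bits. This matters in practice, since demultiplexing alone cost between 4.9 and 10.5~dB per user in \cite{Demo}.

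Known upper bounds do not say whether these limitations are fundamental. The rate-loss bounds of Takeoka, Guha and Wilde \cite{TGW} and of Pirandola et al.\ \cite{PLOB} apply per optical mode, and one 130~ps slot holds hundreds of modes. With a two-way optical link and homodyne detection, many modes can indeed be exploited by one slow detector \cite{Floodlight}. Bounds that account for the detectors \cite{Moroder} refer to a given set of observed statistics, and so do not cover all sources.

In this paper we find the optimal scaling of the satellite configuration and give an architecture that attains it. We prove a rate-loss bound in which a property of the receiver replaces the number of modes. It shows that the scaling $t\eta$ is unavoidable without feedback from the users, and that $\eta$ is the limit with feedback. We reach both orders with a gated hub. Its components are known: heralded swapping \cite{Dhara,ZALM}, selection among multiplexed heralds \cite{Migdall}, and the use of heralds and feed-forward to discard lost photons \cite{Gisin,Azuma,Winnel}. Here they are combined so that the satellite photon is neither stored during the feedback nor converted in frequency. Section~\ref{method} describes the network and the hub. Section~\ref{results} states the bounds and applies them to the QEYSSat scenario of \cite{VTJ}, and Section~\ref{conclusion} discusses their scope. The proofs are in the appendices.

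\section{Method}\label{method}
\subsection{Network model}
An untrusted hub sends light to $N$ users through pure-loss links of transmittance $t_i$, and to the satellite through a pure-loss link of transmittance $\eta<1$. A pass consists of $M$ time slots. We place no limit on the number of modes or photons in a slot, or on the entanglement between slots. All parties may use an authenticated public channel.

We call a network \emph{open-loop} if the users measure their light on arrival, and if no operation of the hub and no measurement choice depends on messages between the parties. The hub may still herald, switch and store photons, and the classical post-processing is arbitrary. The networks of \cite{VTJ,Demo} are open-loop, and remain so with any heralded source. A \emph{closed-loop} network has no such restriction.

In each slot the satellite applies passive linear optics, with vacuum in the unused ports, and counts photons. Such a receiver measures each photon separately with a positive operator-valued measure (POVM) $\{\hat E_y\}$ on the single-photon space, where one outcome may stand for no detection. The POVM can depend on a setting that is never disclosed. Threshold detection, dark counts and dead time are modelled as classical processing of the outcomes. We characterize the receiver by
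\begin{equation}\label{eq:kappa}
\kappa=\max_{\rm settings}\sum_y\|\hat E_y\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. The quantity $\kappa-1$ is known as the robustness of the measurement \cite{SL}. An active polarization analyzer has two projectors, and a passive four-state analyzer has four elements of norm $1/2$. Both have $\kappa=2$, whatever their bandwidth. Any receiver with $D$ detectors has $\kappa\le D+1$.

A protocol generates keys of lengths $L_1,\dots,L_N$ with error $\varepsilon$ if the following holds under every attack that reproduces the honest statistics. For each set $S$ of users, the keys of $S$ are within trace distance $\varepsilon$ of uniform keys that agree with the satellite's copies and are independent of the eavesdropper (Eve), the hub and the users outside $S$. Composably secure protocols with a small abort probability have this property. The rates $R_i=L_i/M$ are taken as $M\to\infty$ and $\varepsilon\to0$.

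\subsection{Gated hub}
The satellite does not resolve wavelength. The hub can therefore attempt to create entanglement in $K$ wavelength channels at once and transmit whichever one succeeds. Each slot is assigned to one user, with link transmittance $t$ including any routing loss, and proceeds as follows.
\begin{enumerate}
\item Each channel contains two polarization-entangled spontaneous parametric down-conversion (SPDC) sources. As in \cite{VTJ}, each source emits one two-mode squeezed vacuum per polarization. The \emph{ground source} has mean photon number $\nu$ per mode. It sends one arm $u$ to the user and the other into a fibre delay of transmittance $g$.
\item The user measures each channel in the $Z$ or $X$ basis with photon-number-resolving detectors. The user reports which channels contained exactly one photon, and nothing else.
\item The \emph{up-link source} has mean photon number $\lambda$ per mode. Its idler meets the delayed light on a balanced beamsplitter, followed by polarizing beamsplitters and four number-resolving detectors of efficiency $h$. This Bell-state measurement (BSM) succeeds if exactly one $H$ and one $V$ photon are detected.
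\item In open-loop operation there is no delay ($g=1$), and a channel is \emph{ready} if its BSM succeeds. In closed-loop operation the delay lasts until the user's report arrives, and a channel is ready if it was reported and its BSM succeeds.
\item An on/off gate transmits the up-link signal $s$ of the first ready channel, and all other signals are blocked. The hub announces the channel and the BSM pattern, which fixes the user's bit flips.
\end{enumerate}
The up-link source is pumped after the delay, so $s$ waits only for the hub electronics. The loss of an open gate is included in $\eta$. A photon lost in the ground link or in the delay costs one attempt among $K$, rather than a satellite slot.

\section{Performance estimation}\label{results}
\subsection{Upper bound}
\begin{theorem}\label{th:upper}
Let
\begin{equation}\label{eq:C}
C=\frac{2(\kappa-1)}{\ln2}\,\frac{\eta}{1-\eta},\qquad m_i=\lfloor 1/t_i\rfloor .
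\end{equation}
Every network satisfies $(1-2\varepsilon)\sum_iL_i\le MC+3$. Every open-loop network satisfies $(1-2\varepsilon)\sum_im_iL_i\le MC+3\max_im_i$. In particular,
\begin{equation}\label{eq:region}
\sum_iR_i\le C\quad\text{(any network)},\qquad \sum_im_iR_i\le C\quad\text{(open-loop)}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{appA}. Neither the bandwidth nor the brightness enters $C$. The linear growth with the number of channels found in \cite{VTJ} must therefore saturate, whatever source or encoding is used. The first bound holds even if the hub and the users have perfect quantum memories.

The division into sharp slots is not essential. Suppose the satellite sends no messages during a pass of duration $T$, and that each time tag has an independent jitter with probability density at most $p_{\max}$. Treat the whole pass as one slot. A tag bin of width $w$ is hit with probability at most $p_{\max}w$, so a polarization analyzer has $\kappa-1\le2p_{\max}T$. For Gaussian jitter of 130~ps full width at half maximum, this is less than twice the value for 130~ps slots.

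\subsection{Key rate of the gated hub}
The user's report depends only on the total photon number in each channel, which commutes with the basis choice. The user thus holds a qubit in the selected channel, and the whole hub can be attributed to Eve. We take the satellite to have an active basis choice and two threshold detectors, each with dark count probability $d$ per slot. With double clicks assigned at random, it admits a squashing model \cite{Squash}. The protocol is then BBM92 with an untrusted source. Its asymptotic key per coincidence is $q[1-(1+f)H_2(e)]$ when both bases have error rate $e$ \cite{KP,Ma}. Here $q$ is the sifting factor, $f$ the error correction factor and $H_2$ the binary entropy. Unbiased bases give $q=1/2$, and biased bases allow $q\to1$ \cite{LCA}.

We neglect dark counts and dead time on the ground, as well as misalignment and leakage through closed gates. Put $\xi=hg$, $\sigma=1-(1-\xi)(1-t)$ and
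\begin{equation}\label{eq:defs}
\begin{gathered}
a=\frac{\lambda h}{1+\lambda h},\quad \alpha=\frac{\lambda(1-h)}{1+\lambda h},\quad
b=\frac{\nu\xi}{1+\nu\sigma},\quad \gamma=\frac{\nu(1-\xi)}{1+\nu\sigma},\quad \beta=(1-t)\gamma,\\
\zeta=\frac{1}{(1+\lambda h)^2(1+\nu\sigma)^2},\qquad \theta=\frac1{1+\eta\alpha}.
\end{gathered}
\end{equation}
Appendix~\ref{appB} shows, with no photon-number truncation, that the BSM succeeds and the user detects one photon with probability $W_0+W_1+W_2$, where
\begin{equation}\label{eq:W}
W_0=2t\zeta(1-t)(1+2\beta)b^2,\qquad W_1=2t\zeta(1+3\beta)ab,\qquad W_2=2t\zeta\gamma a^2 .
\end{equation}
The index counts the BSM photons that came from the up-link source, so $W_1$ is the desired event. If the channel is transmitted, its coincidence probability $Q$ and error rate $e$ are given by
\begin{align}
Q&=\sum_{j=0}^2W_j\left[1-(1-d)^2(1-\eta)^j\theta^{2+j}\right],\label{eq:Q}\\
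(1-2e)Q&=2t\zeta\,ab\,(1+\alpha)(1+\beta)(1-d)\,\eta\,\theta^2 .\label{eq:e}
\end{align}
A channel is ready with probability
\begin{equation}\label{eq:P}
P_{\rm closed}=W_0+W_1+W_2,\qquad P_{\rm open}=\left[\frac{a+\nu h/(1+\nu h)}{(1+\lambda h)(1+\nu h)}\right]^2 .
\end{equation}
Since the channels are independent, the secure key rate per assigned slot is
\begin{equation}\label{eq:R}
R=q\left[1-(1-P)^K\right]\frac QP\left[1-(1+f)H_2(e)\right].
\end{equation}

\begin{theorem}\label{th:lower}
Let $d=0$ and $t,g,h\in(0,1]$. Let $0<\delta\le1/12$ be such that $\Phi(\delta)=(1-4\delta)[1-(1+f)H_2(6\delta)]$ is positive.
\begin{itemize}
\item[(a)] In open-loop operation with $\lambda=\nu=\delta$ and $K\ge\ln(1/\delta)/(\delta h)^2$, we have $R\ge q\,t\eta\,\Phi(\delta)/2$.
\item[(b)] In closed-loop operation with $\lambda=g\delta$, $\nu=\delta^2$ and $K\ge\ln(1/\delta)/(\delta^3th^2g^2)$, we have $R\ge q\,\eta\,\Phi(\delta)$.
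\end{itemize}
\end{theorem}

Note that $\Phi(\delta)\to1$ as $\delta\to0$. In case (b), the losses $t$, $g$ and $h$ affect only the number of channels required. By sharing the slots among the users and letting $q\to1$, a polarization receiver can attain any rates with
\begin{equation}\label{eq:inner}
\sum_iR_i<\eta\quad\text{(closed-loop)},\qquad \sum_iR_i/t_i<\eta/2\quad\text{(open-loop)}.
\end{equation}
Since $m_i>1/(2t_i)$, Theorem~\ref{th:upper} limits the same two sums to $2.89\,\eta/(1-\eta)$ and $5.8\,\eta/(1-\eta)$. At high up-link loss, both rate regions are thus determined up to factors that are independent of $N$ and of all the losses. For a user with $t\le1/3$, the closed-loop hub then exceeds every open-loop network, and its advantage grows as $1/t$.

\subsection{QEYSSat use case}
Following \cite{VTJ}, we take $\eta=10^{-4}$, $f=1.17$ and $7.6\times10^9$ slots per second. The 39~nm idler band assumed there holds $K=390$ channels at 12.5~GHz spacing. We set $h=0.9$ and $d=0$, and consider two ground links. Link A is 16~km of fibre at 0.2~dB/km, with $t=0.48$ and a round-trip delay of transmittance $g=0.23$. Link B is short but has 10~dB of insertion loss, with $t=0.1$ and $g=0.9$. Table~\ref{tab:rates} lists the values of the closed-form expressions. No simulation is involved.

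\begin{table}[h]
\centering
\caption{Key per slot to first order in $\eta$. Achievable rates are in units of $q\eta$ and upper bounds in units of $\eta$. The ungated rates are optimized over the brightness. At $K=390$ we use $\lambda=\nu=0.04$ in open loop, and $(\lambda,\nu)=(0.006,0.05)$ for link A and $(0.1,0.06)$ for link B in closed loop.}\label{tab:rates}
\begin{tabular}{|l|c|c|}
\hline
 & Link A & Link B\\
\hline
Ungated SPDC network of \cite{VTJ} & 0.032 & 0.0055\\
Ungated, number-resolving users & 0.043 & 0.0058\\
Perfect Bell-pair source & 0.48 & 0.10\\
\hline
Gated hub, open loop, $K=390$ & 0.16 & 0.032\\
Gated hub, closed loop, $K=390$ & 0.010 & 0.10\\
Gated hub, closed loop, $K\to\infty$ & 1 & 1\\
\hline
Theorem~\ref{th:upper}, open-loop & 1.44 & 0.29\\
Theorem~\ref{th:upper}, any network & 2.89 & 2.89\\
Per-mode bound \cite{PLOB}, $2K=780$ modes & 1125 & 1125\\
\hline
\end{tabular}
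\end{table}

With 390 channels, the better operating mode improves on the ungated network by a factor of 5 for link A and 18 for link B. With unlimited channels the factors are about 32 and 180. For link A the delay is lossy enough that closed-loop operation does not pay at $K=390$. Theorem~\ref{th:upper} caps the total key rate at 2.2~Mbit/s, which is 390 times below the per-mode bound.

For link A and $q=1/2$, the first row corresponds to $1.2\times10^7$ bits in 1000~s. Table~4 of \cite{VTJ} quotes $7.5\times10^7$ bits, which we could not recover from the key rate formula used there. We therefore compare all designs with the same formula. The gains above assume lossless gates and no satellite dead time. A dead time of 1~$\mu$s for the whole module, modelled as in \cite{VTJ}, lowers the gain for link A from 5 to about 3.5, and any gate loss lowers it in proportion.

\section{Conclusion}\label{conclusion}
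We have shown that the key a photon-counting satellite can collect is set by the resolution of its receiver and not by the optical bandwidth. The optimal key per slot is of order $t\eta$ without feedback from the users and of order $\eta$ with it. A gated hub attains both orders with SPDC sources and linear optics, and needs no additional detectors on the satellite.

The cost falls on the ground segment. Every channel must be pumped in every slot and needs fast number-resolving detectors, well beyond the hardware of \cite{Demo}. Independence from the ground loss also requires $K$ to grow as $1/(tg^2)$, and at fixed $K$ the rate eventually falls with $t$ again. Our achievable rates are asymptotic, and the exact constants in the two rate regions remain open. Theorem~\ref{th:upper} does not cover receivers with local oscillators, nonlinear optics or quantum memories.

\begin{appendices}
\section{Proof of the upper bound}\label{appA}
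We bound the key by a conditional mutual information \cite{MW,CEHHOR} and let Eve keep half of the lost light, as in \cite{TGW}. The new step is Lemma~\ref{lem:spare}, which removes the dependence on the number of modes. Entropies are in bits. We may assume that all systems are finite-dimensional. Truncating the modes and photon numbers changes $\varepsilon$ by an arbitrarily small amount and does not increase $\kappa$, and the bounds do not depend on the truncation.

\subsection{Predicting an outcome from spare photons}
\begin{lemma}\label{lem:spare}
Let $\ell\ge0$, and let $\rho$ be a state of $AB_0B_1\cdots B_\ell$ that is invariant under permutations of the $B_j$. Let $Y$ be the outcome of a POVM $\{\hat E_y\}$ on $B_0$, with $\kappa=\sum_y\|\hat E_y\|$. Then
\begin{equation}
H(Y|B_1\cdots B_\ell)\le H(Y|A)+\log_2\frac{\ell+\kappa}{\ell+1}.
\end{equation}
\end{lemma}
\begin{proof}
Omit any $\hat E_y$ that vanishes, and write $\hat E_y^{(j)}$ for $\hat E_y$ acting on $B_j$. Define
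\begin{equation}
\hat T_y=\frac1{\ell+1}\sum_{j=0}^\ell\hat E_y^{(j)},\qquad
\hat G_y=\frac1{\ell+\kappa}\Big(\|\hat E_y\|\,\hat I+\sum_{j=1}^\ell\hat E_y^{(j)}\Big),
\end{equation}
and $\Sigma=\sum_y\Tr[\rho\,\hat T_y\log_2\hat T_y]$. The $\hat G_y$ are an operator version of Laplace's add-one rule (see \cite{MG} for the classical bound). They are positive definite and sum to the identity.

For any system $J$ other than $B_0$, we have $-H(Y|J)=\sum_yD(\omega_y^J\|\rho^J)$. Here $\omega_y^J$ is the marginal of $\hat E_y^{(0)}\rho$ on $J$, and $D(\omega\|\rho)=\Tr\omega(\log_2\omega-\log_2\rho)$.

First take $J=A$. Let $\hat T_y=\sum_xx\hat P_x$ be the spectral decomposition, and put $\rho_x=\Tr_{B_0\cdots B_\ell}[\hat P_x\rho]\ge0$. By symmetry $\omega_y^A=\sum_xx\rho_x$, while $\rho^A=\sum_x\rho_x$. Joint convexity and homogeneity of $D$ give
\[
D(\omega_y^A\|\rho^A)\le\sum_xD(x\rho_x\|\rho_x)=\sum_xx\log_2x\,\Tr\rho_x .
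\]
Summing over $y$ yields $-H(Y|A)\le\Sigma$.

Next take $J=B_1\cdots B_\ell$. For each $y$, measure in the eigenbasis of $\hat G_y$, which cannot increase $D$. Then apply $p\ln(p/r)\ge p\ln v+p-rv$, with $v$ the eigenvalue of $\hat G_y$. This gives
\[
D(\omega_y^J\|\rho^J)\ge\Tr[\omega_y^J\log_2\hat G_y]+\frac{\Tr\omega_y^J-\Tr[\rho^J\hat G_y]}{\ln2}.
\]
The last fraction sums to zero over $y$. The operators $\hat E_y^{(0)}$, $\hat T_y$ and $\hat G_y$ commute, $\hat G_y\ge\frac{\ell+1}{\ell+\kappa}\hat T_y$, and $\hat E_y^{(0)}$ vanishes on the kernel of $\hat T_y$. Hence
\[
-H(Y|J)\ge\sum_y\Tr[\rho\,\hat E_y^{(0)}\log_2\hat T_y]-\log_2\frac{\ell+\kappa}{\ell+1}.
\]
By symmetry the sum equals $\Sigma$, which proves the claim.
\end{proof}

\subsection{Information gained in one slot}
We give the satellite the full list $Y$ of single-photon outcomes, from which it can simulate its actual record.

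\begin{lemma}\label{lem:slot}
Let the up-link pulse be in any joint state with systems $A$ and $J$, where $J$ contains the receiver setting. There is an attack on the pulse, independent of the setting, that leaves the state of $AJY$ unchanged and gives Eve a system $\mathcal E$ with $I(A;Y|\mathcal EJ)\le C$.
\end{lemma}
\begin{proof}
Eve measures the total photon number $n$ of the pulse, which commutes with the measurement of $Y$. She applies a beamsplitter of transmittance $\eta$ and counts the reflected photons. She thereby learns the transmitted number $k$, which is binomial given $n$. For given $n$ and $k$, the state is symmetric in the $n$ photons, of which the satellite has $k$. Eve keeps $\ell=\lfloor(n-k)/2\rfloor$ of hers, and $\mathcal E$ consists of these together with $n$ and $k$. Let $\mathcal F$ be another $\ell$ of her photons, which she discards.

Fix $n$, $k$ and the setting, and write $Y=(Y_1,\dots,Y_k)$. By the chain rule,
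\[
I(A;Y|\mathcal EJ)=\sum_{j=1}^k\left[H(Y_j|\mathcal EJY_{<j})-H(Y_j|A\mathcal EJY_{<j})\right].
\]
The first entropy is at most $H(Y_j|\mathcal E)$, which equals $H(Y_j|\mathcal F)$ by symmetry. Apply Lemma~\ref{lem:spare} to the $j$th photon and $\mathcal F$, with $A\mathcal EJY_{<j}$ as the reference system. Since $\ell+1\ge(n-k+1)/2$, each bracket is at most
\[
\log_2\frac{\ell+\kappa}{\ell+1}\le\frac{2(\kappa-1)}{(n-k+1)\ln2}.
\]
It remains to average over $k$. For every $n$,
\[
\sum_{k=1}^n\binom nk\frac{k\,\eta^k(1-\eta)^{n-k}}{n-k+1}
=\frac\eta{1-\eta}\sum_{k=1}^n\binom n{k-1}\eta^{k-1}(1-\eta)^{n-k+1}\le\frac\eta{1-\eta}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
Consider $I(A;Y|\mathcal E)$, where $A$ is held by a group of ground parties, $Y$ is all of the satellite's data, and $\mathcal E$ is held by the adversary and includes the public transcript. Local operations on $A$ or $Y$ do not increase this quantity. Neither does a public message $\mu$ from the ground, because $I(A;Y|\mathcal E\mu)\le I(A\mu;Y|\mathcal E)$, and the same holds for messages from the satellite. A message computed from classical data in $\mathcal E$ leaves it unchanged.

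Suppose the group ends with a key $\mathsf k$ of length $L$, and the satellite with $\mathsf k'$, with error $\varepsilon$. For a classical variable of $L$ bits, states at trace distance $\varepsilon$ have conditional entropies that differ by at most $\varepsilon L+(1+\varepsilon)H_2(\frac{\varepsilon}{1+\varepsilon})\le\varepsilon L+2$ \cite{Winter}. Fano's inequality gives $H(\mathsf k|\mathsf k')\le\varepsilon L+1$. Therefore
\begin{equation}\label{eq:keybound}
I(A;Y|\mathcal E)\ge H(\mathsf k|\mathcal E)-H(\mathsf k|\mathsf k')\ge(1-2\varepsilon)L-3 .
\end{equation}

\emph{Any network.} Let $A$ comprise the hub and all users, and let Eve apply Lemma~\ref{lem:slot} in every slot. Initially $I(A;Y|\mathcal E)=0$. When a pulse $B$ is sent and produces $Y'$ and $\mathcal E'$,
\[
I(A;YY'|\mathcal E\mathcal E')=I(A;Y|\mathcal E\mathcal E')+I(A;Y'|Y\mathcal E\mathcal E')\le I(AB;Y|\mathcal E)+C .
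\]
Here we used $I(A;Y|\mathcal E\mathcal E')\le I(A\mathcal E';Y|\mathcal E)$ and the fact that $\mathcal E'$ is obtained from $B$ alone. After $M$ slots the information is at most $MC$, and Eq.~\eqref{eq:keybound} gives the first claim.

\emph{Open-loop network.} We adapt the chain-rule proof of entanglement monogamy \cite{KW}. The hub may be taken to prepare all of its light in advance, and we include its classical record in $\mathcal E$. Eve attacks the up-link as before. She also splits the light for user $i$ into $m_i$ arms, each of transmittance $t_i$, which is possible because $m_it_i\le1$. One arm goes to the user. On each of the others she performs that user's measurement with fresh local randomness.

Let $V_i^r$ be the data from arm $r$, including the randomness. The joint state of all the $V_i^r$, $Y$ and $\mathcal E$ does not depend on which arms the real users receive, and every choice reproduces the honest statistics. Put $S_r=\{i:m_i\ge r\}$ and $V^r=(V_i^r)_{i\in S_r}$. The previous argument, applied before any discussion with $A$ the light sent to the users, gives
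\begin{equation}\label{eq:layers}
\sum_rI(V^r;Y|V^{<r}\mathcal E)=I(V^1V^2\cdots;Y|\mathcal E)\le MC .
\end{equation}
Fix $r$. Let the users in $S_r$ receive arm $r$, and let all other users receive arm 1. The data of those other users lie in $V^{<r}$, so their messages and those of the hub are computed from the conditioning system. That system is held by Eve, the hub and the users outside $S_r$. By Eq.~\eqref{eq:keybound}, the $r$th term of Eq.~\eqref{eq:layers} is at least $(1-2\varepsilon)\sum_{i\in S_r}L_i-3$. User $i$ belongs to exactly $m_i$ of the sets $S_r$, so summing over $r$ gives the second claim. \qed

\section{Secure key rate calculation}\label{appB}
\subsection{Heralded state}
Put $x_s=\lambda/(1+\lambda)$ and $x_u=\nu/(1+\nu)$. For one polarization, the two sources emit
\[
\sqrt{(1-x_s)(1-x_u)}\,\exp\!\big(\sqrt{x_s}\,s^\dagger c_1^\dagger+\sqrt{x_u}\,u^\dagger c_2^\dagger\big)|0\rangle .
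\]
The modes $c_1$ and $c_2$ reach the BSM detectors with efficiencies $h$ and $\xi$. Projecting on one photon in either output port and tracing out the lost light leaves $(1-x_s)(1-x_u)\,\hat O(\tau_s\otimes\tau_u)\hat O^\dagger$, where
\[
\hat O=\frac{\sqrt{x_sh}\,s^\dagger\pm\sqrt{x_u\xi}\,u^\dagger}{\sqrt2},\quad
\tau_s=\sum_n[x_s(1-h)]^n|n\rangle\langle n|,\quad
\tau_u=\sum_n[x_u(1-\xi)]^n|n\rangle\langle n| .
\]
Taking the trace at $g=1$, summing over the two ports and squaring gives $P_{\rm open}$. For the two polarizations together,
\begin{equation}\label{eq:three}
2\hat O_H\hat O_V=x_sh\,s_H^\dagger s_V^\dagger+\sqrt{x_shx_u\xi}\,\big(\pm s_H^\dagger u_V^\dagger\pm u_H^\dagger s_V^\dagger\big)\pm x_u\xi\,u_H^\dagger u_V^\dagger .
\end{equation}
The four detection patterns cancel the factor $1/4$ in the probabilities. The three terms add $j=2,1,0$ photons to the signal. They do not interfere, because $\tau_s$ and the satellite measurement commute with the total signal photon number.

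\subsection{Detection probabilities}
We normalize each signal mode by $\Tr\tau_s=1+\alpha$, and each user mode by its weight $1+\beta$ for detecting no photon. The common prefactor is then $\zeta$, and $x_sh(1+\alpha)=a$, $x_u\xi(1+\beta)=b$. Summing geometric series gives the following values.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & No added photon & One added photon\\
\hline
Signal mode: weight & $1$ & $1+\alpha$\\
Signal mode: mean photon number & $\alpha$ & $1+2\alpha$\\
Signal mode: probability that none arrives & $\theta$ & $(1-\eta)\theta^2$\\
User mode: weight for no detection & $1$ & $(1-t)(1+\beta)$\\
User mode: weight for one detection & $t\gamma$ & $t(1+\beta)(1+2\beta)$\\
\hline
\end{tabular}
\end{center}

For $j=2$, the user's photon comes from either of two modes with no added photon, which gives $W_2$. For $j=0$, one of two photon-added modes yields a detection and the other none, which gives $W_0$. In both cases the user's qubit is maximally mixed and independent of the signal.

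For $j=1$, the operator in Eq.~\eqref{eq:three} creates a Bell pair on a background that is invariant under polarization rotations. In either basis, after the announced bit flips, it has the form $s_0^\dagger u_0^\dagger\pm s_1^\dagger u_1^\dagger$. The two terms do not interfere in photon counting. In each, the user finds the matching value with weight $t(1+\beta)(1+2\beta)$ and the opposite value with weight $t(1+\beta)\beta$. The sum of these weights gives $W_1$.

With $j$ added photons the satellite stays silent with probability $(1-d)^2(1-\eta)^j\theta^{2+j}$, which gives Eq.~\eqref{eq:Q}. For $j=1$, the probability that it outputs the matching value exceeds that of the opposite value by
\[
(1-d)\left[\theta-(1-\eta)\theta^2\right]=(1-d)\,\eta(1+\alpha)\theta^2 .
\]
Multiplying by the difference of the user's weights gives Eq.~\eqref{eq:e} in both bases.

\subsection{Proof of Theorem~\ref{th:lower}}
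In both cases $\alpha,\beta\le\delta$ and $a\le\delta\xi$. Hence $W_2/W_1\le\gamma a/b=(1-\xi)a/\xi\le\delta$. Also $W_0/W_1\le b/a$, which is at most 1 in case (a) and at most $2\delta$ in case (b). The click probability is at most $\eta$ times the mean photon number, and for $j=1$ it is at least $\eta$. Therefore
\[
\eta W_1\le Q\le\eta\left[2\alpha W_0+(1+3\alpha)W_1+(2+4\alpha)W_2\right]\le\eta W_1(1+7\delta+4\delta^2).
\]
Since $\theta\ge1/(1+\alpha)$, Eq.~\eqref{eq:e} gives
\[
(1-2e)Q\ge\eta W_1\frac{1+\beta}{(1+3\beta)(1+\alpha)}\ge\eta W_1(1-3\delta).
\]
Thus $1-2e\ge1-10\delta-4\delta^2$, and $e\le6\delta\le1/2$.

In case (a), $P=4\delta^2h^2/(1+\delta h)^6\ge\delta^2h^2$ and
\[
\frac{W_1}P\ge\frac t2\left(\frac{1+\delta h}{1+\delta\sigma}\right)^3\ge\frac t2(1-3\delta).
\]
In case (b),
\[
P\ge W_1\ge\frac{2t\delta^3\xi^2}{(1+\delta)^3(1+\delta^2)^3}\ge t\delta^3\xi^2,\qquad \frac{W_1}P\ge\frac1{1+3\delta}\ge1-3\delta .
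\]
In both cases the condition on $K$ gives $(1-P)^K\le e^{-KP}\le\delta$. Substituting into Eq.~\eqref{eq:R} and using $(1-\delta)(1-3\delta)\ge1-4\delta$ completes the proof. \qed

\subsection{Ungated network}
The network of \cite{VTJ} uses one source of mean photon number $\lambda$ per mode in each slot. To first order in $\eta$, the satellite detects a photon with probability $2\lambda\eta$. Given this, the user's matching threshold detector is silent with probability $(1-t)/(1+\lambda t)^2$, and the other one, independently, with probability $1/(1+\lambda t)$. Hence
\[
Q=2\lambda\eta\left[1-\frac{1-t}{(1+\lambda t)^3}\right],\qquad (1-2e)Q=\frac{2\lambda\eta\,t(1+\lambda)}{(1+\lambda t)^2},
\]
which is the high-loss limit of the model in \cite{Ma}. The rate $qQ[1-(1+f)H_2(e)]$ peaks near $\lambda=0.08$ for link A and $\lambda=0.065$ for link B.

If the user instead accepts exactly one photon, the signal is a photon-added thermal state with background $\alpha'=\lambda(1-t)/(1+\lambda t)$ per mode. Then $Q=2\lambda t\eta(1+3\alpha')/(1+\lambda t)^3$ and $e=\alpha'/(1+3\alpha')$, with optima near $\lambda=0.12$ and $\lambda=0.07$.
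\end{appendices}

\begin{thebibliography}{99}
\bibitem{Wehner} S. Wehner, D. Elkouss, R. Hanson, Science \textbf{362}, eaam9288 (2018).
\bibitem{Liao} S.-K. Liao et al., Nature \textbf{549}, 43 (2017).
\bibitem{Wengerowsky} S. Wengerowsky et al., Nature \textbf{564}, 225 (2018).
\bibitem{Pseiner} J. Pseiner, L. Achatz, L. Bulla, M. Bohmann, R. Ursin, arXiv:2009.03691.
\bibitem{VTJ} S. Vinet, R. Tannous, T. Jennewein, A reconfigurable entanglement distribution network suitable for connecting multiple ground nodes with a satellite, arXiv:2406.13916.
\bibitem{Demo} S. Vinet, D. England, C.-Q. Xu, T. Jennewein, Demonstration of a reconfigurable quantum network architecture suitable for ground-to-space communication, arXiv:2506.00194.
\bibitem{Jaeken} T. Jaeken et al., Optimised finite key for satellite up-link entangled quantum key distribution, arXiv:2611.03788.
\bibitem{Dhara} P. Dhara et al., Phys. Rev. Applied \textbf{17}, 034071 (2022).
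\bibitem{Chahine} Y. K. Chahine et al., Heralded quasi-deterministic entanglement sources based on spontaneous parametric down-conversion, arXiv:2603.19489.
\bibitem{Ghormish} S. Mirzaei Ghormish, R. M. Camacho, Multipair-resilient entanglement swapping with complementary linear-optical measurements, arXiv:2608.25211.
\bibitem{ZALM} K. C. Chen et al., Phys. Rev. Applied \textbf{19}, 054029 (2023).
\bibitem{Islands} J. H. Shapiro, C. Embleton, J. G. Richardson, Entanglement distribution: To herald or not to herald, arXiv:2603.06423.
\bibitem{Tsujimoto} Y. Tsujimoto et al., Experimental zero-added-loss multiplexing Bell-pair source for long-haul quantum networks, arXiv:2608.18666.
\bibitem{TGW} M. Takeoka, S. Guha, M. M. Wilde, Nat. Commun. \textbf{5}, 5235 (2014).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\bibitem{Floodlight} Q. Zhuang, Z. Zhang, J. Dove, F. N. C. Wong, J. H. Shapiro, Phys. Rev. A \textbf{94}, 012322 (2016).
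\bibitem{Moroder} T. Moroder, M. Curty, N. L\"utkenhaus, Phys. Rev. A \textbf{73}, 012311 (2006).
\bibitem{Migdall} A. L. Migdall, D. Branning, S. Castelletto, Phys. Rev. A \textbf{66}, 053805 (2002).
\bibitem{Gisin} N. Gisin, S. Pironio, N. Sangouard, Phys. Rev. Lett. \textbf{105}, 070501 (2010).
\bibitem{Azuma} K. Azuma, K. Tamaki, W. J. Munro, Nat. Commun. \textbf{6}, 10171 (2015).
\bibitem{Winnel} M. S. Winnel et al., Beyond twin-field quantum key distribution with fast classical feedforward, arXiv:2604.16174.
\bibitem{SL} P. Skrzypczyk, N. Linden, Phys. Rev. Lett. \textbf{122}, 140403 (2019).
\bibitem{Squash} N. J. Beaudry, T. Moroder, N. L\"utkenhaus, Phys. Rev. Lett. \textbf{101}, 093601 (2008).
\bibitem{KP} M. Koashi, J. Preskill, Phys. Rev. Lett. \textbf{90}, 057902 (2003).
\bibitem{Ma} X. Ma, C.-H. F. Fung, H.-K. Lo, Phys. Rev. A \textbf{76}, 012307 (2007).
\bibitem{LCA} H.-K. Lo, H. F. Chau, M. Ardehali, J. Cryptol. \textbf{18}, 133 (2005).
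\bibitem{MW} U. M. Maurer, S. Wolf, IEEE Trans. Inf. Theory \textbf{45}, 499 (1999).
\bibitem{CEHHOR} M. Christandl et al., Unifying classical and quantum key distillation, Lect. Notes Comput. Sci. \textbf{4392}, 456 (2007).
\bibitem{MG} J. Mourtada, S. Ga\"iffas, J. Mach. Learn. Res. \textbf{23}(31), 1 (2022).
\bibitem{Winter} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\bibitem{KW} M. Koashi, A. Winter, Phys. Rev. A \textbf{69}, 022309 (2004).
\end{thebibliography}
\end{document}
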